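\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{.5\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cL}{{\mathbb L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rat}{{\rm rat}}

\title[Calabi-Yau threefolds with reflections]{Rational curves and intermediate Jacobians of Calabi-Yau threefolds with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Calabi-Yau threefold with a non-trivial automorphism of finite order which fixes a surface pointwise. We prove that the invariant part of the intermediate Jacobian of $X$ is generated by Abel-Jacobi images of families of rational curves lying on $X$. If a finite group generated by such involutions acts on $X$, then for the very general equivariant deformation of $X$ the generalized Hodge conjecture holds, and rational curves suffice to verify it. The main step is a decomposition of the diagonal, valid in every dimension. For Maschke's double octic we show that the four-tangent lines found by Bini and van Geemen, with their translates, generate the whole $149$-dimensional abelian part of the intermediate Jacobian, and that the Jacobian of the genus $33$ curve parametrizing them splits completely.
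\end{abstract}

\maketitle

The intermediate Jacobian $J(X)$ of a Calabi-Yau threefold $X$ has a largest subtorus $J_a(X)$ with tangent space in $H^{1,2}(X)$, and this subtorus is an abelian variety. Grothendieck's generalized Hodge conjecture predicts that it is generated by Abel-Jacobi images of families of curves. On a rationally connected variety all one-cycles come from rational curves \cite{TZ}. On a Calabi-Yau threefold, however, the spaces of rational curves have expected dimension zero, and it is not clear that any rational curve should move.

The usual way to obtain a non-zero $J_a(X)$ is to let a finite group act on $X$. The curves which the conjecture asks for have been constructed one example at a time. Bardelli \cite{Ba} treated intersections of four quadrics with an involution, and Voisin \cite{V} treated quintics with an involution. Families of rational curves were used by Albano and Katz \cite{AK} for the Fermat quintic and by Hulek and Verrill \cite{HV} for some modular threefolds. Bini and van Geemen \cite{BvG} studied Maschke's double octic, for which $\dim J_a(X)=149$. They found a family of rational curves on it, over a curve $\widetilde{C}_+$ of genus $33$, and proved that its Abel-Jacobi map is non-zero. Their modularity conjecture for this threefold was proved by Sch\"utt \cite{S}.

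We show that such families of rational curves exist for a general reason. By a {\em Calabi-Yau threefold} we mean a smooth complex projective threefold with trivial canonical bundle and $H^1(X,\cO_X)=0$. A {\em reflection} is an automorphism of finite order greater than one which fixes a divisor pointwise. The main result (Theorem \ref{main}) is:

\begin{quote}
{\em If $s$ is a reflection of a Calabi-Yau threefold $X$, then the Abel-Jacobi images of families of rational curves on $X$ generate a subtorus which contains the identity component of $J(X)^s$. With rational coefficients, every $s$-invariant homologically trivial one-cycle is rationally equivalent to a combination of rational curves.}
\end{quote}

That {\em some} curves generate this part of $J(X)$ follows from \cite{BS}, because $X/s$ is uniruled. The rational curves of $X/s$ usually have preimages of large genus, though, and the content of the theorem is that curves which are rational on $X$ suffice.

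If a finite group generated by reflections of order two acts on $X$, we deduce that rational curves generate all of $J_a$ on the very general equivariant deformation of $X$ (Theorem \ref{groups}). Maschke's threefold has no equivariant deformations, so this applies to it. In section \ref{maschke} we make this case explicit. We also confirm two expectations from \cite{BvG}: the Abel-Jacobi image of $J(\widetilde{C}_+)$ has dimension $24$, and $J(\widetilde{C}_+)$ is isogenous to a product of elliptic curves.

The proof has two steps, both valid in any dimension. In section \ref{few} we make the branch points of an invariant curve collide until only three or four remain. In section \ref{diag} we use a cross ratio on the resulting curves to decompose the diagonal of $X/s$. This cross ratio is borrowed from the proof of the WDVV equation (see \cite{AGV} for orbifolds), but no virtual classes are needed. Combining several quotients of one variety, as in section \ref{groups}, is the method of Inose and Mizukami \cite{IM}.

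When the fixed locus of $s$ has components of codimension at least two, we use a recent theorem of Xu \cite{Xu}, stated in section \ref{free}. The results on four-tangent lines do not depend on it. We do not obtain anything for groups which contain no reflections.

\section{Rational curves and reflections}\label{prelim}

\subsection{} We work over $\CC$, and Chow groups have rational coefficients. This section fixes the notation and recalls the moduli spaces that we need.

\subsection{Families of rational curves}\label{fam}
Let $X$ be a Calabi-Yau threefold. As $H^5(X,\QQ)=0$, all of $H^3(X,\QQ)$ is primitive. Thus the intersection form is non-degenerate on every Hodge substructure. We write $H^3(X,\QQ)_a$ for the largest Hodge substructure contained in $H^{2,1}\oplus H^{1,2}$. It defines $J_a(X)$.

A {\em family of rational curves} on $X$ is a smooth projective surface $\cL$ with two morphisms: a map $g:\cL\to B$ to a smooth curve, with general fiber $\PP^1$, and a map $f:\cL\to X$ which is non-constant on that fiber. Its Abel-Jacobi map $J(B)\to J_a(X)$ is induced by the cylinder map
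$$
\phi\,=\,f_*g^*:\;H^1(B,\QQ)\,\longrightarrow\,H^3(X,\QQ).
$$
Let $H^3(X,\QQ)_\rat\subset H^3(X,\QQ)_a$ be the sum of the images of all these maps. It is a Hodge substructure, stable under $Aut(X)$. Since $g^*$ is bijective on $H^1$, a class $\alpha$ is orthogonal to the image of $\phi$ if and only if $f^*\alpha=0$. In particular, a class orthogonal to $H^3(X,\QQ)_\rat$ pulls back to zero on a desingularization of every uniruled surface in $X$.

The next lemma deals with the other smooth surfaces. It is a Hodge theoretic form of the familiar fact that only ruled surfaces are lost when $X$ is deformed (cf.\ \cite{W}).

\subsection{Lemma}\label{nonruled}
Let $i:T\hookrightarrow X$ be a smooth connected surface in a Calabi-Yau threefold. If $T$ is not uniruled, then $i^*:H^3(X,\QQ)\to H^3(T,\QQ)$ is zero.

\ts By duality it suffices to show that $\alpha:=i_*\gamma$ vanishes for each holomorphic one-form $\gamma$ on $T$. The normal bundle of $T$ is $K_T$, so
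$$
\sqrt{-1}\int_X\alpha\wedge\overline{\alpha}\;=\;\int_T\sqrt{-1}\,\gamma\wedge\overline{\gamma}\wedge c_1(K_T).
$$
The right hand side is non-negative, because a positive multiple of $K_T$ is effective. The class $\alpha$ is primitive of type $(2,1)$. By the Hodge-Riemann relations the left hand side is negative unless $\alpha=0$. \qed

\subsection{The quotient by a reflection}\label{quot}
From here until the end of section \ref{diag}, $X$ is a smooth projective variety of dimension $n\geq2$ with trivial canonical bundle, and $s$ is a reflection of prime order $p$. Let
$$
q:\,X\,\longrightarrow\,Y:=X/\langle s\rangle,
$$
and let $S\subset Y$ be the image of the divisorial part of $\Fix(s)$. The variety $Y$ has quotient singularities. Its smooth locus $Y^\circ$ is the complement of the image of the other components of $\Fix(s)$. The Hurwitz formula gives
\begin{equation}\label{hur}
K_Y\,\equiv\,-(1-1/p)\,S.
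\end{equation}
The eigenvalue of $s$ on the normal bundle of a fixed divisor is its eigenvalue on $H^0(X,K_X)$. Hence $q$ has the same monodromy around all components of $S$. Replacing $s$ by a power, we assume that this monodromy is $s$.

We call a point of $Y$ {\em ordinary} if its preimages in $X$ are not fixed by $s$ and do not lie on any rational curve. We call an irreducible subvariety of $Y$ {\em special} if it lies in $q(\Fix(s))$ or in the image of a uniruled subvariety of $X$. The variety $X$ is not uniruled, so $Y$ is not special. The rational curves in $X$ sweep out a countable union of uniruled subvarieties. Thus the very general point of a non-special subvariety is ordinary.

\subsection{Twisted stable maps}\label{tw}
A {\em twisted stable map} consists of a pointed nodal curve $C$ of genus zero, an admissible $\langle s\rangle$-cover $\widetilde{C}\to C$ which is \'etale outside the nodes and the marked points, and an equivariant map $\widetilde{C}\to X$ such that the induced map $f:C\to Y$ is stable. These are the balanced twisted stable maps to the stack $[X/\langle s\rangle]$ of Abramovich and Vistoli. For a fixed number of marked points and bounded degree, they form a proper stack with a projective coarse moduli space (\cite{AV}, Theorem 1.4.1). The monodromy $s^{a_i}$ at the $i$-th marked point is locally constant on this space.

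Since $C$ is a tree, it retracts onto each of its irreducible components $D\cong\PP^1$. The monodromy of the cover of $D$ at a point $P\in D$ is the product of the $s^{a_i}$ over the marked points which retract to $P$. If this product is not the identity, we call $P$ a {\em branch point} of $D$. We will use two remarks repeatedly.
\begin{enumerate}
\item[(a)] Branch points map to $q(\Fix(s))$. So a component which is contracted to an ordinary point has no branch points.
\item[(b)] If $f$ is non-constant on $D$ and $f(D)$ contains an ordinary point, then $D$ has at least three branch points, and at least four if $p=2$.
\end{enumerate}
For (b), note that a cover of $\PP^1$ with at most two branch points has rational components, and that for $p=2$ the number of branch points is even.

\section{Invariant curves with few branch points}\label{few}

\subsection{Outline}
A {\em small curve} is a non-constant twisted stable map with $C=\PP^1$ which has exactly four branch points if $p=2$, and exactly three if $p$ is odd. We show that small curves cover $Y$. To do so we consider the configurations of branch points on all curves through a given point, and we estimate their dimension from below and from above.

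\subsection{Lemma}\label{free}
There is a free rational curve $\PP^1\to Y^\circ$ which is transversal to $S$.

\ts By (\ref{hur}), $K_Y$ is not pseudo-effective. If $Y$ is smooth, it is uniruled by \cite{MM} and so contains a free curve.

In general we use Xu's theorem: {\em the smooth locus of a complex klt Fano variety contains a free rational curve} (\cite{Xu}, Theorem 1.1). By \cite{BCHM}, Corollary 1.3.3, a minimal model program $Y\dashrightarrow Y'$ ends with a Mori fiber space. Its general fiber is a klt Fano variety, so there is a free rational curve in the smooth locus of $Y'$. A general deformation of a free curve avoids any given closed subset of codimension at least two (\cite{K}, II.3.7). The inverse map $Y'\dashrightarrow Y$ is an open immersion outside such a subset. This gives a free curve in $Y^\circ$.

The evaluation map on the space of free curves is smooth. By generic smoothness, a general free curve is therefore transversal to $S$. \qed

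\subsection{Configurations of branch points}\label{conf}
Fix an ordinary point $y\in Y$, an ample divisor on $Y$ and an integer $d$. For a positive multiple $k$ of $p$, let $\cK_k$ be the moduli space of twisted stable maps of degree at most $d$ with marked points $\infty,p_1,\ldots,p_k$, such that the monodromy is trivial at $\infty$ and is $s$ at each $p_i$, and such that $f(\infty)=y$. It is compact.

Forgetting the map and applying Kapranov's morphism $\overline{M}_{0,k+1}\to\PP^{k-2}$ (\cite{Ka}) gives a morphism
$$
\kappa:\;\cK_k\,\longrightarrow\,\PP\bigl(\CC^k/\CC(1,\ldots,1)\bigr).
$$
It has the following description. Let $D$ be the component of $C$ closest to $\infty$ on which the $p_i$ do not all retract to the same point. We call $D$ the {\em main component}. Choose a coordinate on $D$ with its pole at the retraction $\infty_D$ of $\infty$. Then $\kappa(f)$ is the class $[z]$ of $z=(z_1,\ldots,z_k)$, where $z_i$ is the coordinate of the retraction of $p_i$.

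The part of $C$ attached to $D$ at $\infty_D$, if there is one, contains none of the $p_i$. As $p$ divides $k$, its components have no branch points. It is connected and contains $\infty$, so by (b) it is contracted to $y$. Hence in all cases
\begin{equation}\label{infty}
f(\infty_D)\,=\,y.
\end{equation}

Let $Z_k\subset\CC^k$ be the closure of the set of non-constant vectors $z$ with $[z]\in\kappa(\cK_k)$. Taking the closure adds only the line of constant vectors. Each irreducible component of $Z_k$ is stable under the affine group $z_i\mapsto az_i+b$.

\subsection{Lemma}\label{lower}
There are $k$ and $d$ such that $\dim Z_k\geq k-k/p$ for very general $y$.

\ts The deformations of the curve in Lemma \ref{free} cover a dense open subset of $Y$. So there is an $f:\PP^1\to Y^\circ$ with $f(\infty)=y$ which meets $S$ transversally, say in $k$ points. Let $d$ be its degree. The cover $\PP^1\times_YX\to\PP^1$ has monodromy $s$ at each of these points, so $p$ divides $k$. By (\ref{hur}), the space of such maps has dimension at least
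$$
\chi(\PP^1,f^*T_Y(-1))\,=\,\deg f^*T_Y\,=\,k-k/p.
$$
An ordering of $f^{-1}(S)\subset\CC$ gives a point $z\in Z_k$. It remains to see that only finitely many maps give the same $z$.

The vector $z$ determines the cover $\widetilde{C}:w^p=\prod(t-z_i)$. Fix a point $c\in\widetilde{C}$ over $\infty$ and a point $x\in X$ over $y$. Each $f$ with configuration $z$ lifts to a map $\widetilde{C}\to X$ of bounded degree which sends $c$ to $x$. If there were infinitely many such maps, one of them would move in a positive dimensional family. Mori's bend-and-break lemma (\cite{D}, Proposition 3.1) would then give a rational curve through $x$. This is impossible, since $y$ is ordinary. \qed

\subsection{Lemma}\label{upper}
Suppose that no small curve passes through the ordinary point $y$. Then every non-empty $Z_k$ has dimension at most $k-k/p-1$.

\ts We use induction on $k$. If $k=p=2$, a main component would have exactly two branch points. By (\ref{infty}) this contradicts (a) if it is contracted, and (b) if it is not. So $Z_2$ is empty in this case.

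In all other cases we partition $\{1,\ldots,k\}$ into $k/p+2$ blocks, of sizes
$$
1,1,1,1,2,\ldots,2\quad(p=2),\qquad\quad 1,1,p-2,p,\ldots,p\quad(p\mbox{ odd}).
$$
Let $\Lambda\subset\CC^k$ be the space of vectors which are constant on each block. Suppose that $Z_k$ has an irreducible component $Z$ of dimension at least $k-k/p$. The images of $Z$ and $\Lambda$ in the $(k-1)$-dimensional space $\CC^k/\CC(1,\ldots,1)$ are closed cones whose dimensions add up to at least $k$. Hence there is a non-constant vector $z\in Z\cap\Lambda$. Let $I_1,\ldots,I_r$ be the level sets of $i\mapsto z_i$ and let $k_a=\sharp I_a$. Note that $r\geq2$.

Consider any $f\in\cK_k$ with $\kappa(f)=[z]$, and let $D$ be its main component. Blocks of size $p$ do not contribute to the monodromy. So $D$ has at most four branch points if $p=2$, and at most three otherwise. If $f$ were non-constant on $D$, then by (\ref{infty}) and (b) its restriction to $D$ would be a small curve through $y$. Therefore $f(D)=y$.

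By (a), every $k_a$ is then divisible by $p$. In particular $k_a\geq2$, so the points $p_i$ with $i\in I_a$ lie on a subtree $C_a$ attached to $D$ at a node. This node has trivial monodromy and maps to $y$. Taking it as the marked point $\infty$, we get
\begin{equation}\label{branch}
f_{|C_a}\,\in\,\cK_{k_a}\qquad(a=1,\ldots,r).
\end{equation}

We claim that the tangent cone of $Z$ at $z$ is contained in
$$
Z_{k_1}\times\cdots\times Z_{k_r}\;\subset\;\CC^{I_1}\times\cdots\times\CC^{I_r}=\CC^k.
$$
A vector in this cone is a limit $v=\lim\lambda_m(z^m-z)$, with $\lambda_m\in\CC$ and with $z^m\in Z$ tending to $z$. Choose $f_m\in\cK_k$ with $\kappa(f_m)=[z^m]$. After passing to a subsequence, $f_m$ converges to some $f$ with $\kappa(f)=[z]$, and (\ref{branch}) applies to this $f$.

Fix $I=I_a$. If the projection $v_I$ of $v$ to $\CC^I$ is constant, it lies in $Z_{k_a}$, which is non-empty by (\ref{branch}). Otherwise, since $z_I$ is constant, $z^m_I$ is non-constant for large $m$ and $[z_I^m]$ tends to $[v_I]$. Let $\kappa_I:\cK_k\to\PP^{k_a-2}$ be the morphism defined like $\kappa$, but using only the marked points $\infty$ and $p_i$ with $i\in I$. Then $\kappa_I(f_m)=[z_I^m]$ and $\kappa_I(f)=\kappa(f_{|C_a})$. By continuity $[v_I]=\kappa(f_{|C_a})$, so $v_I\in Z_{k_a}$. This proves the claim.

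The tangent cone has the same dimension as $Z$. The induction hypothesis now gives
$$
\dim Z\;\leq\;\sum_{a=1}^r(k_a-k_a/p-1)\;=\;k-k/p-r,
$$
which is a contradiction. \qed

\subsection{Proposition}\label{cover}
There is a family of small curves over an irreducible variety $B$ of dimension $n-1$ whose evaluation map $e:B\times\PP^1\to Y$ is dominant. We may assume that $0$, $1$ and $\infty$ are among the branch points of each member.

\ts By Lemmas \ref{lower} and \ref{upper}, a small curve passes through the very general point of $Y$. The small curves form countably many irreducible families, so one of these families is dominant. After a generically finite base change the branch points are sections, and we use three of them to fix the coordinate on $\PP^1$. The fibers of $e$ map to the base with finite fibers. So, as long as the base has dimension at least $n$, we can replace it by a component of a general hyperplane section and keep $e$ dominant. \qed

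\section{Decomposing the diagonal}\label{diag}

\subsection{Theorem}\label{dec}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with trivial canonical bundle, let $s$ be a reflection of prime order, and let $q:X\to Y$ be the quotient map. There is a closed subset $R\subset X$, the union of $\Fix(s)$ and finitely many uniruled subvarieties of $X$, such that
$$
\Delta_Y\,=\,\Gamma_1+\Gamma_2\qquad\mbox{in}\quad CH_n(Y\times Y),
$$
with $\Gamma_1$ supported on $q(R)\times Y$ and $\Gamma_2$ supported on $Y\times q(R)$.

\ts Take the family from Proposition \ref{cover}. Let $W$ be a smooth projective model of the $(n+1)$-fold $B\times\PP^1\times\PP^1$ on which
$$
\Phi:\,(b,t,u)\,\longmapsto\,(e(b,t),\,e(b,u))\;\in\;Y\times Y
$$
is a morphism. Consider the rational function $h:=1-u/t$ on $W$. The $n$-cycle $\Phi_*{\rm div}(h)$ is rationally equivalent to zero.

Let $E\subset W$ be a prime divisor such that neither of the two projections of $\Phi(E)$ to $Y$ is special. We claim that
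\begin{equation}\label{claim}
{\rm ord}_E(h)\geq0,\qquad\mbox{and}\qquad {\rm ord}_E(h)>0\;\Longrightarrow\;\Phi(E)\subset\Delta_Y.
\end{equation}

Choose a very general point $w\in E$. Then $w$ lies on no other component of ${\rm div}(h)$, and $\Phi(w)=(y_1,y_2)$ with $y_1,y_2$ ordinary. Take a general smooth curve through $w$, transversal to $E$. Over a punctured neighbourhood of $w$ in this curve we have a family of small curves, on which we mark the branch points and the points $t$ and $u$. After a finite base change, this family has a twisted stable map $f:C\to Y$ as its limit. The map $f$ sends the last two marked points, which we call $m_1$ and $m_2$, to $y_1$ and $y_2$.

Let $C_1$ be the connected component of $f^{-1}(y_1)$ which contains $m_1$. It is a point or a subtree of $C$. Since $f$ is not constant, $C_1$ meets a component $D$ of $C$ on which $f$ is not constant. By (b), the three or four marked points with non-trivial monodromy retract to distinct points of $D$. Only one component of a tree can have this property, so the same argument applied to $m_2$ leads to the same component $D$.

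Give $D$ the coordinate in which the marked points $0,1,\infty$ retract to $0,1,\infty$. Cross ratios are continuous on the moduli space of stable curves. Hence $m_1$ and $m_2$ retract to the limits $t_0$ and $u_0$ of $t$ and $u$. As $C_1$ is connected, contains $m_1$ and meets $D$, it contains $t_0$. Thus $f_{|D}(t_0)=y_1$, and in the same way $f_{|D}(u_0)=y_2$.

By (a), neither $t_0$ nor $u_0$ is a branch point of $D$. In particular $t_0,u_0\in\CC^*$, so $h$ has a finite limit at $w$. If this limit is zero, then $t_0=u_0$ and $y_1=y_2$. Since $w$ is very general on $E$, this proves (\ref{claim}).

The divisor $t=u$ is a simple zero of $h$, and it maps onto $\Delta_Y$ with degree $\deg(e)$. Together with (\ref{claim}) this shows that
$$
\Phi_*{\rm div}(h)\,=\,m\Delta_Y+\Gamma,\qquad m\geq\deg(e)>0,
$$
where each component of $\Gamma$ has a special first or second projection. Dividing by $m$ gives the theorem. \qed

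\subsection{Corollary}\label{vanish}
With $X$, $s$ and $R$ as in Theorem \ref{dec}, let $\alpha\in H^n(X,\QQ)^s$ be primitive for some ample class. If $\alpha$ pulls back to zero on a desingularization $\widetilde{R}_i$ of each irreducible component $R_i$ of $R$, then $\alpha=0$.

\ts The classes with these properties form a Hodge substructure $V$ of $H^n(X,\QQ)^s=H^n(Y,\QQ)$. It is primitive, so the intersection form is non-degenerate on it.

Let $\alpha,\beta\in V$, and let $\Gamma$ be an $n$-dimensional subvariety of $q(R_i)\times Y$. There is a smooth projective variety mapping generically finitely onto $\Gamma$ whose first projection to $Y$ factors through $\widetilde{R}_i$. Thus $\int_\Gamma\alpha\times\beta=0$. The same holds for subvarieties of $Y\times q(R_i)$. Theorem \ref{dec} now gives $\int_Y\alpha\cup\beta=0$. Hence $V=0$. \qed

\subsection{Remark}
Suppose that the divisorial part of $\Fix(s)$ is ample. The other components of $\Fix(s)$ are disjoint from it, so they are points. By the Lefschetz hyperplane theorem, a class in $H^n(X,\QQ)$ which is primitive for this divisor restricts to zero on it. In this case, therefore, the primitive invariant middle cohomology is detected on finitely many uniruled subvarieties of $X$, whatever the dimension.

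\section{The intermediate Jacobian}\label{ij}

\subsection{Theorem}\label{main}
Let $s$ be a reflection of a Calabi-Yau threefold $X$. Then:
\begin{enumerate}
\item $H^3(X,\QQ)^s\subset H^3(X,\QQ)_\rat$.
\item Every $s$-invariant homologically trivial class in $CH_1(X)$ is a linear combination of classes of rational curves on $X$.
\end{enumerate}

\ts Replacing $s$ by a power only enlarges the spaces of invariants, so we may assume that $s$ has prime order.

(1) Let $\alpha$ be an invariant class orthogonal to $H^3(X,\QQ)_\rat$, and let $R_i$ be a component of the set $R$ of Theorem \ref{dec}. If $\dim R_i\leq1$, then $H^3(\widetilde{R}_i,\QQ)=0$. If $R_i$ is a uniruled surface, then $\alpha$ vanishes on $\widetilde{R}_i$ by section \ref{fam}. Otherwise $R_i$ is a component of $\Fix(s)$, hence smooth, and $\alpha$ vanishes on it by Lemma \ref{nonruled}. Corollary \ref{vanish} gives $\alpha=0$.

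So the second summand in the $s$-stable decomposition
$$
H^3(X,\QQ)\,=\,H^3(X,\QQ)_\rat\,\oplus\,H^3(X,\QQ)_\rat^\perp
$$
has no invariants, and (1) follows.

(2) A desingularization $\widetilde{Y}$ of $Y$ is uniruled. It has no holomorphic forms of positive degree, because $s$ acts non-trivially on $H^{3,0}(X)$. The base of its maximal rationally connected fibration is not uniruled \cite{GHS}. So this base is a point or a surface with $p_g=q=0$.

It cannot be a surface of general type. Indeed, $X$ dominates it and is not uniruled, so Viehweg's additivity theorem for fibrations in curves \cite{Vi} would give $\kappa(X)\geq2$. By \cite{BKL} we get $CH_0(\widetilde{Y})=\QQ$. By \cite{BS}, Theorem 1, the Abel-Jacobi map is then injective on the homologically trivial part of $CH_1(\widetilde{Y})$.

The invariant part of the motive of $X$ is the motive of $Y$, which is a direct summand of the motive of $\widetilde{Y}$. Thus the Abel-Jacobi map to $J(X)\otimes\QQ$ is injective on invariant homologically trivial classes. Let $z$ be such a class. By (1) there is a homologically trivial combination $z'$ of rational curves with the same Abel-Jacobi image. Then $z$ equals the average of the $s^j_*z'$. \qed

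\subsection{Theorem}\label{groups}
Let $G$ be a finite group of automorphisms of a Calabi-Yau threefold $X$, generated by reflections of order two. Let $\epsilon:G\to\{\pm1\}$ be its character on $H^{3,0}(X)$, and let $H^3(X,\QQ)_\epsilon$ be the corresponding eigenspace. Then:
\begin{enumerate}
\item $H^3(X,\QQ)_\epsilon^\perp\subset H^3(X,\QQ)_\rat$.
\item For the very general small deformation $X_t$ of the pair $(X,G)$,
$$
H^3(X_t,\QQ)_a\,=\,H^3(X_t,\QQ)_\rat\,=\,H^3(X_t,\QQ)_\epsilon^\perp.
$$
Thus $X_t$ satisfies the generalized Hodge conjecture, and $J_a(X_t)$ is generated by Abel-Jacobi images of families of rational curves. Its dimension is $h^{2,1}(X)-\dim H^1(X,T_X)^G$.
\end{enumerate}

\ts (1) A class is orthogonal to the invariants of an involution $s$ exactly when $s$ acts on it by $-1$. Each generating reflection has $\epsilon(s)=-1$. So the sum of the spaces $H^3(X,\QQ)^s$, over these generators, is $H^3(X,\QQ)_\epsilon^\perp$. Now apply Theorem \ref{main}.

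(2) The Kuranishi space of $X$ is smooth, by the Bogomolov-Tian-Todorov theorem. The deformations of $(X,G)$ are parametrized by the fixed locus $T$ of $G$ in it, which is smooth with tangent space $H^1(X_t,T_{X_t})^G$ at $t$. Each $X_t$ is projective, since $h^{2,0}=0$, and the generators of $G$ act on it as reflections. So (1) holds for $X_t$.

Let $\Omega_t$ be a holomorphic family of non-zero three-forms. By Griffiths' description of the derivative of the period map, $\Omega_t$ and its first derivatives along $T$ span $F^2H^3(X_t)_\epsilon$. Suppose that $\alpha\in H^3(X,\QQ)_\epsilon$ is orthogonal to $\Omega_t$ for all $t\in T$. Then it is orthogonal to $F^2H^3(X)_\epsilon$ and to its complex conjugate, hence $\alpha=0$.

So, for $t$ outside a countable union of proper analytic subsets of $T$, no non-zero class in $H^3(X_t,\QQ)_\epsilon$ is orthogonal to $\Omega_t$. For such $t$ the $G$-stable space $H^3(X_t,\QQ)_a$ has no $\epsilon$-part. It is therefore contained in $H^3(X_t,\QQ)_\epsilon^\perp$, and the equalities follow from (1). The formula for the dimension follows from $H^{2,1}(X)_\epsilon\cong H^1(X,T_X)^G$. \qed

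\subsection{Examples}
The octics in $\PP^3$ which are even in one variable give an $85$-dimensional family of double octics. On its very general member, $J_a$ has dimension $64$ and is generated by rational curves. The quintic threefolds which are even in one variable have $63$ moduli, and the same holds with $\dim J_a=38$.

The members of the Dwork pencil $\sum x_i^5=5\psi\prod x_i$ are invariant under the reflections $(x_i,x_j)\mapsto(\zeta x_j,\zeta^{-1}x_i)$, $\zeta^5=1$. The pencil contains all invariant quintics. So on its very general member $J_a$ has dimension $100$ and is generated by rational curves.

\section{Maschke's double octic}\label{maschke}

\subsection{The threefold and its group}\label{mgroup}
Let $X$ now be the double cover $w^2=F$ of $\PP^3$, with
$$
F\,=\,\sum_i x_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2.
$$
We use the following facts from \cite{BvG}, sections 2 and 6.
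\begin{itemize}
\item The form $F$ is invariant under a group $G\subset GL(4,\CC)$ of order $46080$, which acts on $X$ fixing $w$. It contains $g_1={\rm diag}(1,1,i,i)$.
\item Up to scalars, $G$ is the normalizer of a Heisenberg group $H$. The group $H$ acts on octics through $(\ZZ/2\ZZ)^4$, and $G$ permutes the $15$ non-trivial characters of this quotient transitively.
\item The space $H^3(X,\QQ)_\epsilon$ has dimension two, and $J_a(X)$ is isogenous to a product of $149$ elliptic curves.
\end{itemize}

The group $G$ is number $31$ in the list of Shephard and Todd \cite{ST}, and it is generated by reflections of order two. So Theorem \ref{groups} shows that rational curves generate $J_a(X)$. We now prove a more precise statement directly.

\subsection{Four-tangent lines}
Consider the line $l_{(x,y)}:t\mapsto(x:1:ty:t)$, and put $U=x^2+x^{-2}$ and $V=y^2+y^{-2}$. On this line
$$
F\,=\,x^4(U^2+12)\,+\,14x^2y^2(UV+12)\,t^4\,+\,y^4(V^2+12)\,t^8.
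$$
The discriminant of this quadratic polynomial in $t^4$ defines the union of two smooth curves of genus $9$ in $\PP^1\times\PP^1$:
$$
C_\pm:\qquad 2UV+24\pm(U-V)\,=\,0.
$$
For general $c\in C_\pm$, the preimage of $l_c$ in $X$ consists of two rational curves. These are parametrized by a double cover $\widetilde{C}_\pm$ of $C_\pm$, of genus $33$ (\cite{BvG}, section 8). The element ${\rm diag}(i,1,i,1)$ of $G$ exchanges the two families.

Let $P_\pm\subset H^1(\widetilde{C}_\pm,\QQ)$ be the anti-invariant part for the covering involution, which has dimension $48$. Let $\phi_\pm:P_\pm\to H^3(X,\QQ)$ be the cylinder map. The cylinder map vanishes on the invariant part, which corresponds to preimages of lines.

\subsection{Theorem}\label{lines}
For Maschke's double octic:
\begin{enumerate}
\item The map $\phi_+$ is injective. So the Abel-Jacobi image of $J(\widetilde{C}_+)$ has dimension $24$.
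\item The $G$-translates of this image generate $J_a(X)$.
\item $J(\widetilde{C}_+)$ is isogenous to a product of $33$ elliptic curves.
\end{enumerate}

\ts (1) Both $g_1$ and $g_1^2$ have as fixed locus the union of the two curves
$$
D_1=X\cap\{x_2=x_3=0\},\qquad D_2=X\cap\{x_0=x_1=0\}.
$$
Let $\beta:\widetilde{X}\to X$ be the blow-up of these curves, with exceptional divisors $j_a:E_a\hookrightarrow\widetilde{X}$ and projections $\pi_a:E_a\to D_a$. The automorphism $g_1$ fixes $E_1$ and $E_2$ pointwise, so $Q=\widetilde{X}/\langle g_1\rangle$ is smooth. Let $\rho:\widetilde{X}\to Q$ be the quotient map.

Taking $t^4$ as a coordinate shows that $Q$ is a conic bundle over $\PP^1\times\PP^1$ with discriminant $C_+\cup C_-$. The curves $\widetilde{C}_\pm$ parametrize the components of its singular fibers. By Beauville's description of the cohomology of a conic bundle (\cite{Be}, and \cite{NS} for an arbitrary base surface), the cylinder maps $\psi_\pm$ of these two families give an isomorphism
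$$
P_+\oplus P_-\;\stackrel{\cong}{\longrightarrow}\;H^3(Q,\QQ)\,\cong\,H^3(\widetilde{X},\QQ)^{g_1}.
$$
Since $\phi_\pm=\beta_*\rho^*\psi_\pm$, it follows that
\begin{equation}\label{inv}
\phi_+(P_+)+\phi_-(P_-)\,=\,H^3(X,\QQ)^{g_1}.
\end{equation}
The images of $H^1(\widetilde{C}_+,\QQ)$ and $H^1(\widetilde{C}_-,\QQ)$ in $H^3(Q,\QQ)$ are orthogonal, because cylinders over loops which avoid $C_+\cap C_-$ are disjoint.

Suppose that $\phi_+(\alpha)=0$. Then $\rho^*\psi_+(\alpha)$ lies in the kernel of $\beta_*$, so
$$
\rho^*\psi_+(\alpha)\,=\,j_{1*}\pi_1^*\gamma_1+j_{2*}\pi_2^*\gamma_2,\qquad\gamma_a\in H^1(D_a,\QQ).
$$
A general curve of the family over $\widetilde{C}_-$ meets each $E_a$ transversally in one point. This defines surjective maps $r_a:\widetilde{C}_-\to D_a$. The orthogonality just noted now reads
$$
r_1^*\gamma_1+r_2^*\gamma_2\,=\,0.
$$

The group generated by $x_2\mapsto-x_2$ and $x_2\leftrightarrow x_3$ acts on $\widetilde{C}_-$, $D_1$ and $D_2$, compatibly with the $r_a$. It acts trivially on $D_1$. The quotient of $D_2$ is the conic $(w/y^2)^2=V^2+12$, so there are no invariants in $H^1(D_2,\QQ)$. Averaging over the group gives $r_1^*\gamma_1=0$. Hence $\gamma_1=0$, then $\gamma_2=0$, and so $\alpha=0$.

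(2) By (\ref{inv}) it suffices to show that the $G$-translates of $H^{2,1}(X)^{g_1}$ span $H^{2,1}(X)$. The residue map identifies $H^{2,1}(X)$ with the space of octics modulo the Jacobian ideal of $F$, twisted by the determinant. Since $\det g_1=-1$, the $g_1$-invariants correspond to the octics on which $g_1$ acts by $-1$.

Let $\Theta$ be the space of linear forms on octics which vanish on the Jacobian ideal and on the $(-1)$-eigenspaces of all conjugates of $g_1$. We must show that $\Theta=0$.

Suppose not. The space $\Theta$ is $G$-stable. By the transitivity on characters recalled in section \ref{mgroup}, it contains a non-zero $\theta$ which is invariant under the elements ${\rm diag}(1,1,-1,-1)$ and ${\rm diag}(1,-1,1,-1)$ of $H$. So $\theta$ vanishes on a monomial if the sum of two of its exponents is odd. Permutation matrices normalize $H$, so $\theta$ also vanishes on a monomial if such a sum is $2$ modulo $4$. The only values left are
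$$
\theta_i=\theta(x_i^8),\qquad\theta_{ij}=\theta(x_i^4x_j^4),\qquad\theta_*=\theta(x_0^2x_1^2x_2^2x_3^2).
$$

Put $u=x_0+x_1$, $v=x_2+x_3$, $u'=x_0-x_1$ and $v'=x_2-x_3$. The change to the coordinates $u+v,\;u'+v',\;u-v,\;u'-v'$ is given by a Hadamard matrix which normalizes $H$. So for each splitting of these four coordinates into two pairs, some conjugate of $g_1$ fixes one pair and multiplies the other by $i$. Therefore $\theta$ vanishes on $u^6u'^2$ and on $(u+v)^6(u-v)^2$, and on the octics obtained from these by permuting the $x_i$.

The coefficient of $z^4$ in $(1+z)^6(1-z)^2$ is $-10$. Thus the octic $u^6u'^2$ and its permutations give
$$
\theta_i+\theta_j\,=\,10\,\theta_{ij}.
$$
The vanishing of $\theta$ on $x_i\,\partial F/\partial x_i$ gives
$$
8\theta_i+56\sum_{j\neq i}\theta_{ij}+336\,\theta_*\,=\,0.
$$
Substituting the first relations in the second, we find that all $\theta_i$ have the same value $c$, and that
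$$
\theta_{ij}=c/5,\qquad\theta_*=-13c/105.
$$
Then $\theta(u^8)=\theta(v^8)=16c$ and $\theta(u^4v^4)=4c/5+36\theta_*$. So the octic $(u+v)^6(u-v)^2$ gives
$$
0\,=\,32c-10(4c/5+36\theta_*),\qquad\mbox{that is,}\quad\theta_*=c/15.
$$
It follows that $c=0$ and $\theta=0$, a contradiction.

(3) By (1), the Prym variety of $\widetilde{C}_+\to C_+$ is isogenous to an abelian subvariety of $J_a(X)$. It is therefore isogenous to a product of $24$ elliptic curves.

The curve $C_+$ is a $(\ZZ/2\ZZ)^4$-cover of the rational curve $2UV+24+U-V=0$. It is obtained by adjoining the square roots $x\pm x^{-1}$ of $U\pm2$ and $y\pm y^{-1}$ of $V\pm2$. Its Jacobian is isogenous to the product of the Jacobians of the $15$ intermediate double covers. Both $U$ and $V$ are coordinates on the base. Each of the double covers is branched over at most two of the points $U=2,-2,\infty$ and at most two of the points $V=2,-2,\infty$, so it has genus at most one. Hence $J(C_+)$ is isogenous to a product of $9$ elliptic curves. \qed

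\subsection{Remark}
It is suggested in \cite{BvG} that the difference $l_3-l_5$ of two lines on the branch surface, taken from its two $G$-orbits of lines, might be non-zero in the Griffiths group of $X$. For any line $l$ in the branch surface, the pull-back to $X$ of the class of a line in $\PP^3$ is $2l$. So $2(l_3-l_5)$ is rationally equivalent to zero, even with integral coefficients, and this cycle does not contribute to the rank of the Griffiths group.

\end{document}
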